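\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\EQ}{\begin{equation}}
\newcommand{\EN}{\end{equation}}
\newcommand{\ip}{\tfrac{i\pi}{2}}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\large\bf Closed form factors for any number of particles in the scaling
three-state Potts antiferromagnet on the square lattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}
\begin{abstract}
\noindent
Near zero temperature the square lattice three-state Potts antiferromagnet is
governed by the sine-Gordon theory at $\beta^2=6\pi$, whose multisoliton form
factors have been available as multiple contour integrals. We show that at this
coupling all the integrations can be performed for the scalar operators with
topologic charge. For any number of particles, the form factors of the
staggered magnetisation, the uniform magnetisation and the staggered
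polarisation are an elementary product times an explicit Laurent polynomial.
We prove that they solve the form factor equations and use them to go beyond
the lowest order for the universal ratios of second moment to exponential
correlation length. We find $0.9987$ for the staggered and $0.4378$ for the
uniform magnetisation.
\end{abstract}
\end{titlepage}

Knowing the exact $S$-matrix of a scaling lattice model is only the first step
towards its correlation functions. One also needs the matrix elements of the
operators on all multiparticle states, and these are hard to handle when the
scattering is not diagonal. The three-state Potts antiferromagnet on the square
lattice is a case in point. Its approach to the zero-temperature critical point
was clarified by Cardy, Jacobsen and Sokal \cite{CJS}. Delfino \cite{D}
identified the scaling limit with the sine-Gordon model at $\beta^2=6\pi$,
recognised the order parameters among the operators with topologic charge, and
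obtained universal predictions from the lowest form factor of each of them.
The higher sine-Gordon form factors are known as contour integrals, with one
integration for each additional soliton-antisoliton pair
\cite{Smirnov,Luk,BFKZ}. This representation was applied to the charged
operators in \cite{LZ}, implemented numerically for neutral exponentials in
\cite{Palmai}, and recently rederived within the off-shell Bethe ansatz in
\cite{KS}. To our knowledge it has not been evaluated in closed form for an
arbitrary number of particles at a coupling where the scattering is not
diagonal.

In this note we show that such an evaluation exists precisely at the coupling
of the antiferromagnet. {\em All} the form factors of the charged scalar
operators are rational functions of the $e^{\theta_j/3}$, where the $\theta_j$
are the rapidities. For the three charged operators of the lattice model they
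reduce to the formulae (\ref{fS})--(\ref{fP}) below, which give every term of
the spectral series.

The reason is that the contour integration turns into the extraction of certain
coefficients of a polynomial. Solutions of quantum Knizhnik-Zamolodchikov
equations obtained by extracting coefficients were constructed modulo an
integer by Mukhin and Varchenko \cite{MV}, and for a root of unity step by
Tarasov and Varchenko \cite{TV}. Our solution of the exchange and cyclicity
equations is an instance of their mechanism. Polynomial solutions at level one
were studied in \cite{DFZJ}, and polynomial form factors occur in the $O(3)$
sigma model \cite{BH}. What we add is that the physical contour selects exactly
this kind of solution, that the annihilation poles are correctly reproduced,
and that the remaining scalar factors can be computed. We will first derive the
general formula, then verify it without reference to the contour integral, and
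finally turn to the lattice operators and to their universal ratios.

\vspace{.3cm}
The model has Hamiltonian $H=-J\sum_{\langle i,j\rangle}\delta_{s_i,s_j}$, with
$s_j=0,1,2$ and $J<0$. We take from \cite{D} its description for $T\to 0$ by the
action
\EQ
{\cal A}=\int d^2x\left(\tfrac12\,\partial_\alpha\varphi\,\partial^\alpha\varphi
-\mu\cos\beta\varphi\right),\qquad \beta^2=6\pi\,.
\EN
In terms of the dual field $\tilde\varphi$, the scalar operator of charge $m$ is
$U_m=e^{2i\pi m\tilde\varphi/\beta}$ and has scaling dimension $m^2/6$. The
staggered magnetisation $\Sigma$, the uniform magnetisation $\sigma$ and the
staggered polarisation ${\cal P}$ correspond to $U_1$, $U_{-2}$ and
$U_3+U_{-3}$, respectively. Charge conjugation allows us to take $m>0$.

The particles are a soliton ($+$) and an antisoliton ($-$) of mass $M$. Their
amplitudes \cite{ZZ} depend on $\xi=\pi\beta^2/(8\pi-\beta^2)=3\pi$ and are
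conveniently written in terms of
\EQ
[x]\equiv 2\sinh\frac{\pi x}{\xi}=2\sinh\frac{x}{3}\,.
\EN
We will repeatedly use $[i\pi]=i\sqrt3$ and
\EQ
[x+3i\pi]=-[x]\,,\qquad [x+2i\pi]=[i\pi-x]\,,\qquad
[x][x+i\pi][x-i\pi]=2\sinh x\,.
\label{id}
\EN
The amplitudes for equal charges, transmission and reflection
are\footnote{The usual integral representation of $S_0$ reduces at $\xi=3\pi$
to $-\exp\{2i\arctan(3^{-1/2}\tanh\frac\theta3)\}$.}
\EQ
S_0(\theta)=\frac{[\theta-i\pi]}{[\theta+i\pi]}\,,\qquad
S_T(\theta)=\frac{[\theta]}{[i\pi-\theta]}\,S_0(\theta)\,,\qquad
S_R(\theta)=\frac{[i\pi]}{[i\pi-\theta]}\,S_0(\theta)\,.
\label{S}
\EN
With $\theta_{ij}=\theta_i-\theta_j$, the form factors
$F_{\epsilon_1\ldots\epsilon_N}(\theta_1,\ldots,\theta_N)$ of $U_m$ have to
satisfy \cite{KW,Smirnov}
\begin{align}
&F_{\ldots\epsilon_i\epsilon_{i+1}\ldots}(\ldots,\theta_i,\theta_{i+1},\ldots)
=\sum_{\eta,\eta'}S_{\epsilon_i\epsilon_{i+1}}^{\eta\,\eta'}(\theta_{i,i+1})\,
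F_{\ldots\eta'\eta\ldots}(\ldots,\theta_{i+1},\theta_i,\ldots)\,,\label{ex}\\
&F_{\epsilon_1\ldots\epsilon_N}(\theta_1,\ldots,\theta_N)
=F_{\epsilon_2\ldots\epsilon_N\epsilon_1}
(\theta_2,\ldots,\theta_N,\theta_1-2i\pi)\,,\label{cy}\\
&-i\mathop{\rm Res}_{\theta_{12}=i\pi}F_{\epsilon_1\ldots\epsilon_N}
=\delta_{\epsilon_1,-\epsilon_2}F_{\epsilon_3\ldots\epsilon_N}
-\sum_{\eta_3,\ldots,\eta_N}
T_{\epsilon_2,\epsilon_3\ldots\epsilon_N}^{-\epsilon_1,\eta_3\ldots\eta_N}
F_{\eta_3\ldots\eta_N}\,.\label{res}
\end{align}
Here $T$ is the product of the $S$-matrices which carry particle $2$ through the
particles $3,\ldots,N$.

The function
\EQ
h(\theta)=\tanh\frac\theta2\;[\theta-i\pi]
\EN
obeys $h(\theta)=S_0(\theta)h(-\theta)$ and $h(\theta+2i\pi)=h(-\theta)$. It has
no zeros or poles for $0<{\rm Im}\,\theta<2\pi$, and $h(i\pi)=4/3$. It is the
minimal form factor $F_0$ of \cite{D} multiplied by $4/3$, since the ratio of the
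two is entire, periodic and bounded. From (\ref{id}) we also have
\EQ
h(x+\ip)\,h(x-\ip)\,[x+\ip]=-2i\cosh x\,.
\label{hh}
\EN
We normalise $U_m$ so that its lowest form factor, the one on $m$ antisolitons,
is $\prod_{i<j}h(\theta_{ij})$.

\vspace{.3cm}
Consider now a state of $N=m+2n$ particles, with $n$ solitons in the positions
$k=(k_1<\cdots<k_n)$ and antisolitons elsewhere. We attach a variable $\gamma_a$
to the soliton in position $k_a$ and define
\begin{gather}
w_j(\gamma)=\prod_{l<j}[\theta_l-\gamma+\ip]\prod_{l>j}[\gamma-\theta_l+\ip]\,,\\
\phi_k=\prod_{a=1}^n w_{k_a}(\gamma_a)\prod_{a<b}[\gamma_b-\gamma_a+i\pi]\,,\qquad
\Phi_k=\sum_{\tau\in S_n}{\rm sgn}(\tau)\,
\phi_k(\gamma_{\tau(1)},\ldots,\gamma_{\tau(n)})\,,\label{Phi}\\
V=\prod_{a<b}2\sinh(\gamma_b-\gamma_a)=\det\left(e^{(2a-n-1)\gamma_b}\right).
\end{gather}
Both $\phi_k$ and $\Phi_k$ are Laurent polynomials in each $e^{\gamma_a/3}$, with
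degrees between $-(N+n-2)$ and $N+n-2$. They acquire the sign $(-1)^{N+n}$ under
$\gamma_a\to\gamma_a+3i\pi$.

In this notation the known representation for $U_m$ reads\footnote{This is the
free field formula of \cite{Luk,LZ} for vanishing parameter $a$, or equivalently
the Bethe ansatz formula of \cite{BFKZ} with a constant $p$-function.}, up to a
constant depending on $n$ and $m$,
\EQ
F_k\propto\prod_{i<j}h(\theta_{ij})\int_C\prod_a d\gamma_a\;V\phi_k
\prod_{a,l}\frac{1}{h(\gamma_a-\theta_l+\ip)\,h(\gamma_a-\theta_l-\ip)\,
[\gamma_a-\theta_l+\ip]}\,.
\label{contour}
\EN
The contour $C$ follows the real axis, except that it passes above the points
$\theta_l+i\pi/2$ and below the points $\theta_l-i\pi/2$. By (\ref{hh}), each
factor in the last product is proportional to $1/\cosh(\gamma_a-\theta_l)$. The
integral converges, because $(N+n-2)/3+n-1<N$.

The points just listed are the only poles with $|{\rm Im}\,\gamma_a|\leq\pi$, so
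that
\[
\int_C=\int_{{\bf R}+i\pi}+\int_{{\bf R}-i\pi}-\int_{\bf R}\,.
\]
Under $\gamma_a\to\gamma_a\pm i\pi$ the function
$V/\prod\cosh(\gamma_b-\theta_l)$ acquires the sign $(-1)^{N+n-1}$, while
$\phi_k(\gamma_a\pm i\pi)=(-1)^{N+n}\phi_k(\gamma_a\mp2i\pi)$. Hence the three
integrals combine into a single one along the real axis, in which $\phi_k$ is
replaced by
\EQ
-\{\phi_k(\gamma_a)+\phi_k(\gamma_a+2i\pi)+\phi_k(\gamma_a-2i\pi)\}\,.
\EN
This sum annihilates $e^{j\gamma_a}$ whenever $j$ is fractional. We call $\Pi$
the average over the three shifts in all the variables. Its effect is simply to
{\em discard every monomial containing a fractional power of some
$e^{\gamma_a}$}.

For an antisymmetric Laurent polynomial $f$ in the $e^{\gamma_a}$ we write
\EQ
\langle f\rangle_N=\frac1{n!}\int_{{\bf R}^n}\prod_a\frac{d\gamma_a}{\pi}\,
\frac{Vf}{\prod_{a,l}2\cosh(\gamma_a-\theta_l)}\,.
\EN
Our general result is then
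\EQ
F_k=C_n\prod_{i<j}h(\theta_{ij})\;\langle\Pi\Phi_k\rangle_N\,,\qquad
C_n=\left(\frac{3\sqrt3}{2}\right)^{n}i^{\,n(n+m)}\,,
\label{general}
\EN
where the value of $C_n$ will be obtained in a moment. No integration is really
left in this formula. Indeed, $\Pi\Phi_k$ is a finite combination of determinants
$\det(e^{j_a\gamma_b})$ with integers $j_a\equiv N+n$ (mod $2$), and
\begin{gather}
\left\langle\det(e^{j_a\gamma_b})\right\rangle_N=\det(\mu_{j_a+2b-n-1})\,,
\label{det}\\
\mu_r=\int\frac{d\gamma}{\pi}\,\frac{e^{r\gamma}}{\prod_l2\cosh(\gamma-\theta_l)}
=\frac{i^{\,r-N+1}}{2}\sum_{l=1}^N
\frac{e^{r\theta_l}}{\prod_{j\neq l}2\sinh\theta_{lj}}\,.
\label{mu}
\end{gather}
The last equality follows by shifting the contour by $i\pi$, since $r+N$ is odd
for all the entries. The $\mu_r$ are symmetric rational functions of the
$x_l=e^{\theta_l}$, regular at $x_i=x_j$ and with simple poles at $x_i=-x_j$. Thus
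(\ref{general}) is rational in the $e^{\theta_l/3}$. It is boost invariant, and
its only poles in the physical strip are at $\theta_{ij}=i\pi$.

\vspace{.3cm}
We now prove directly that (\ref{general}) solves (\ref{ex})--(\ref{res}). Put
$\hat\Phi_k=\Phi_k\prod_{i<j}h(\theta_{ij})$. The exchange equation already holds
for $\hat\Phi_k$ at arbitrary fixed values of the $\gamma_a$. The product of the
$h$'s supplies $S_0$, and we only need to examine the factors of $\Phi_k$ which
are not manifestly symmetric in the two neighbouring rapidities. Call these
$\theta_1$ and $\theta_2$ for short. If both particles are antisolitons there are
no such factors. If exactly one is a soliton, with variable $\gamma$, equation
(\ref{ex}) reduces to
\begin{align*}
[i\pi-\theta_{12}][\theta_1-\gamma+\ip]
&=[\theta_{12}][\gamma-\theta_1+\ip]+[i\pi][\theta_2-\gamma+\ip]\,,\\
[i\pi-\theta_{12}][\gamma-\theta_2+\ip]
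&=[\theta_{12}][\theta_2-\gamma+\ip]+[i\pi][\gamma-\theta_1+\ip]\,.
\end{align*}
Both sides are combinations of $e^{\pm\gamma/3}$, so it is enough to check the
first identity at $\gamma=\theta_{1,2}+i\pi/2$ and the second at
$\gamma=\theta_{1,2}-i\pi/2$. If both particles are solitons, the factor to be
examined is
\[
[\gamma-\theta_2+\ip][\theta_1-\gamma'+\ip][\gamma'-\gamma+i\pi]
-(\gamma\leftrightarrow\gamma')\,.
\]
Using $[A][B][C]=[A+B+C]-[A+B-C]-[A-B+C]-[B+C-A]$, this becomes
$-2\cosh(\theta_{12}/3)[2\gamma-2\gamma']$ plus terms which contain the rapidities
only through $\theta_1+\theta_2$. It is symmetric, as required.

For the cyclicity, let a tilde denote the functions associated with the ordering
$(\theta_2,\ldots,\theta_N,\theta_1-2i\pi)$. The second identity in (\ref{id})
gives
\EQ
\begin{array}{ll}
\phi(\gamma_1,\ldots,\gamma_n)=\tilde\phi(\gamma_1,\ldots,\gamma_n)\,,
&\epsilon_1=-\,,\\[1mm]
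\phi(\gamma_1+2i\pi,\gamma_2,\ldots,\gamma_n)
=(-1)^{n-1}\tilde\phi(\gamma_2,\ldots,\gamma_n,\gamma_1)\,,\quad
&\epsilon_1=+\,.
\end{array}
\label{rot}
\EN
The shift is invisible after applying $\Pi$, and the sign is that of the cyclic
permutation. Hence $\Pi\Phi=\Pi\tilde\Phi$. The product of the $h$'s and the
$\mu_r$ are also unchanged, and (\ref{cy}) follows.

The annihilation equation is trivial for $n=0$. For $n>0$ it requires two
auxiliary formulae. The first concerns the pole at $\theta_1=\theta+i\pi/2$,
$\theta_2=\theta-i\pi/2$, where the real axis is pinched at $\gamma=\theta$. The
residue of $\mu_r$ is $-\frac i2e^{r\theta}/\prod_{l>2}2\cosh(\theta-\theta_l)$.
The matrix in (\ref{det}) then has a residue of rank one, so that the pole is
simple and a single variable is trapped. For each of the other variables the
double zero of $Vf$ cancels
$4\cosh(\gamma_b-\theta_1)\cosh(\gamma_b-\theta_2)=4\sinh^2(\gamma_b-\theta)$.
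We obtain
\EQ
\mathop{\rm Res}_{\theta_{12}=i\pi}\langle f\rangle_N
=\frac{-i/2}{\prod_{l>2}2\cosh(\theta-\theta_l)}
\left\langle\frac{f(\theta,\gamma_2,\ldots,\gamma_n)}
{\prod_{b>1}2\sinh(\gamma_b-\theta)}\right\rangle_{N-2}.
\label{pinch}
\EN

The second formula applies to any neighbouring pair with
$\theta_i=\theta+i\pi/2$ and $\theta_{i+1}=\theta-i\pi/2$. It reads
\EQ
\hat\Phi(\theta,\gamma_2,\ldots,\gamma_n)
=\frac{4i}{\sqrt3}\,\delta_{\epsilon_i,-\epsilon_{i+1}}
\prod_{l\neq i,i+1}\!\!\big(-2i\cosh(\theta-\theta_l)\big)
\prod_{b>1}2\sinh(\gamma_b-\theta)\;\hat\Phi'(\gamma_2,\ldots,\gamma_n)\,,
\label{pair}
\EN
where $\hat\Phi'$ refers to the state without the pair. To see this, notice that
$w_j(\theta)=0$ unless $j=i$ or $j=i+1$, and that
\[
w_i(\theta)=w_{i+1}(\theta)=[i\pi]\prod_{l<i}[\theta_l-\theta+\ip]
\prod_{l>i+1}[\theta-\theta_l+\ip]\,.
\]
For two antisolitons there is then no contribution. For two solitons the two
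ways of assigning the value $\theta$ give equal terms, which cancel in the
antisymmetrisation. In the remaining case, a variable $\gamma_b$ attached to the
right of the pair collects the factor
\[
[\theta-\gamma_b][\theta-\gamma_b+i\pi][\gamma_b-\theta+i\pi]
=2\sinh(\gamma_b-\theta)\,.
\]
A variable attached to the left collects the opposite of this, and these signs
are compensated by the sign of the permutation. Combining $w_i(\theta)$ with the
$h$'s through (\ref{hh}), and using $h(i\pi)[i\pi]=4i/\sqrt3$, we arrive at
(\ref{pair}).

We can now insert $f=\Pi\hat\Phi$ in (\ref{pinch}). As in the analysis of the
pinching singularities in \cite{BFKZ}, there are three contributions. Showing
only the first argument, with the projection in the other variables understood,
\EQ
\Pi\hat\Phi(\theta)=\tfrac13\big\{\hat\Phi(\theta)+\hat\Phi(\theta+2i\pi)
+\hat\Phi(\theta-2i\pi)\big\}\,.
\label{three}
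\EN
To the first term we apply (\ref{pair}). The factors $\sinh(\gamma_b-\theta)$
commute with the projection, and the contribution to the residue of $F$ is
\[
\frac{2}{3\sqrt3}\,(-i)^{N-2}\,\frac{C_n}{C_{n-1}}\;
\delta_{\epsilon_1,-\epsilon_2}F_{\epsilon_3\ldots\epsilon_N}\,.
\]
This agrees with the first term of (\ref{res}) if
$C_n=\frac{3\sqrt3}{2}\,i^{N-1}C_{n-1}$, which gives the constant in
(\ref{general}).

Consider the other two terms. A variable attached to any particle other than the
first gives zero at $\theta-2i\pi$, because of the factor
$[\theta_1-\gamma+\ip]$. A variable attached to the first particle gives zero at
$\theta+2i\pi$, because of the factor $[\gamma-\theta_2+\ip]$. Equation
(\ref{rot}) and the periodicity under $6i\pi$ then imply, again with the other
variables projected,
\[
\Phi(\theta+2i\pi)+\Phi(\theta-2i\pi)=\tilde\Phi(\theta+2i\pi)
=(-1)^{N+n}\,\tilde\Phi(\theta-i\pi)\,.
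\]
We restore the $h$'s and use the exchange equation to carry particle $2$ through
$3,\ldots,N$, which produces $T$. The last two rapidities are now
$\theta'\pm i\pi/2$ with $\theta'=\theta-i\pi$, and (\ref{pair}) applies with
$\theta'$ in place of $\theta$. This replacement multiplies the right hand side
of (\ref{pair}) by $(-1)^{N-2}(-1)^{n-1}$. Together with $(-1)^{N+n}$ it leaves an
overall minus sign with respect to the first term of (\ref{three}). We have
obtained the second term of (\ref{res}), and the proof is complete.

\vspace{.3cm}
A further simplification occurs for the operators of the lattice model. The
exponents $j$ which survive the projection satisfy
\EQ
j\equiv n+m\ \ ({\rm mod}\ 2)\,,\qquad |j|\leq n+\frac{m-2}{3}\,.
\EN
For $m=1$ and $m=3$ these are just the $n$ exponents appearing in $V$. For $m=2$
they are the $n+1$ numbers $-n,-n+2,\ldots,n$. Antisymmetry then forces
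\EQ
\Pi\Phi_k=\Psi_k\,V\quad(m=1,3)\,,\qquad
\Pi\Phi_k=\sum_{r=0}^n\Psi_{k,r}\,A_r\quad(m=2)\,.
\EN
Here $A_r=\det(e^{j_a\gamma_b})$ is built on the exponents $j_1<\cdots<j_n$ left
after omitting $n-2r$. It equals $Ve^{-\sum_a\gamma_a}$ times the $r$-th
elementary symmetric polynomial of the $e^{2\gamma_a}$. The coefficients are
Laurent polynomials in the $e^{\theta_l/3}$ and are read directly from
(\ref{Phi}): $\Psi_k$ is the coefficient of $e^{\sum_a(2a-n-1)\gamma_a}$ in
$\Phi_k$, and $\Psi_{k,r}$ is that of $e^{\sum_aj_a\gamma_a}$.

It remains to compute $\langle V\rangle_N$ and $\langle A_r\rangle_N$. Let $e_r$
be the elementary symmetric polynomials of $x_1,\ldots,x_N$, and put
\[
\Delta=\prod_{i<j}2\cosh\frac{\theta_{ij}}{2}\,,\qquad
P_\pm=\sum_le^{\pm\theta_l}\,,\qquad s=P_+P_-\,,
\]
so that $M^2s$ is the squared invariant mass. We claim that
\EQ
2^n\Delta\langle V\rangle_N=1\ \ (m=1)\,,\quad
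2^n\Delta\langle A_r\rangle_N=\frac{e_{2r+1}}{\sqrt{e_N}}\ \ (m=2)\,,\quad
2^n\Delta\langle V\rangle_N=s-1\ \ (m=3)\,.
\label{scalar}
\EN
For $n=0$ these relations are immediate, and we proceed by induction. At
$\theta_{12}=i\pi$ the factors of $1/\Delta$ involving the first two particles
have residue $-i/\prod_{l>2}2\cosh(\theta-\theta_l)$. By (\ref{pinch}), the left
hand sides of (\ref{scalar}) then reduce to those for $N-2$ particles, with
$V\to V$ and $A_r\to e^{-\theta}A_r+e^{\theta}A_{r-1}$. The right hand sides
reduce in the same way, because $s$ is unaffected by the pair, while
$e_{2r+1}\to e_{2r+1}+e^{2\theta}e_{2r-1}$ and
$\sqrt{e_N}\to e^\theta\sqrt{e_{N-2}}$.

Equation (\ref{mu}) shows that $\mu_r/e_N$ is proportional to
$\sum_lx_l^{r+N-2}/\prod_{j\neq l}(x_l^2-x_j^2)$, and $r+N-2>0$ for all the
entries involved. Since $\prod_{i<j}(x_i+x_j)=e_N^{(N-1)/2}\Delta$, both sides of
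(\ref{scalar}) become symmetric polynomials when multiplied by $e_N^{(m-1)/2}$.
Their degrees are $0$, $2r+1$ and $N$ in the three cases. The difference of the
two sides vanishes at $x_1=-x_2$ and is therefore divisible by
$\prod_{i<j}(x_i+x_j)$. For $n>0$ this product has a larger degree, so the
difference is zero.

Introducing
\EQ
u(\theta)=\frac{\sinh\frac\theta2\,\sinh\frac{\theta-i\pi}{3}}{\cosh^2\frac\theta2}\,,
\qquad \kappa_n=\left(\frac{3\sqrt3}{4}\right)^ni^{\,n(n+m)}\,,
\EN
we thus have, for every $n$,
\begin{align}
\Sigma:\quad F^{U_1}_k&=\kappa_n\,\Psi_k\prod_{i<j}u(\theta_{ij})\,,
&N&=2n+1\,,\label{fS}\\
\sigma:\quad F^{U_2}_k&=\kappa_n\sum_{r=0}^n\Psi_{k,r}\,
\frac{e_{2r+1}}{\sqrt{e_N}}\prod_{i<j}u(\theta_{ij})\,,&N&=2n+2\,,\label{fs}\\
{\cal P}:\quad F^{U_3}_k&=\kappa_n\,(s-1)\,\Psi_k\prod_{i<j}u(\theta_{ij})\,,
&N&=2n+3\,.\label{fP}
\end{align}
The terms with $n=0$ are those used in \cite{D}. For $n=1$ one has
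$\Phi_k=w_k$. The three-particle form factors of $\Sigma$, for example, are given
by
\EQ
\Psi_1=-2\cosh\frac{\theta_{23}}3\,,\qquad
\Psi_2=2\cosh\frac{\theta_{13}+i\pi}3\,,\qquad
\Psi_3=-2\cosh\frac{\theta_{12}}3\,.
\label{psi3}
\EN
For the four-particle form factors of $\sigma$ we find, in the frame
$\sum_l\theta_l=0$,
\EQ
\Psi_{k,0}=(-1)^k\,e^{-\theta_k/3-i\pi(5-2k)/6}\,,\qquad
\Psi_{k,1}=(-1)^{k-1}\,e^{\theta_k/3+i\pi(5-2k)/6}\,.
\label{psi4}
\EN
The neutral thermal operator is not covered by these formulae.

\vspace{.3cm}
We can now return to the universal ratios. The two-point function of a charged
operator is
\EQ
G(x)=\sum_N\frac1{N!}\int\prod_l\frac{d\theta_l}{2\pi}\;\rho_N\,
e^{-M|x|\sum_l\cosh\theta_l}\,,\qquad\rho_N=\sum_k|F_k|^2\,.
\EN
With
\EQ
g(\theta)=|u(\theta)|^2=\tanh^2\frac\theta2\;
\frac{1+2\cosh\frac{2\theta}3}{4\cosh^2\frac\theta2}\,,
\EN
the lowest densities are $\rho_1^\Sigma=1$ and $\rho_2^\sigma=s\,g(\theta_{12})$.
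The next ones follow from (\ref{psi3}) and (\ref{psi4}):
\begin{align}
\rho_3^\Sigma&=\frac{27}{16}\prod_{i<j}g(\theta_{ij})\,
\sum_{i<j}\left(1+2\cosh\frac{2\theta_{ij}}3\right),\label{r3}\\
\rho_4^\sigma&=\frac{27}{16}\prod_{i<j}g(\theta_{ij})
\left(P_-^2\sum_le^{2\theta_l/3}+P_+^2\sum_le^{-2\theta_l/3}+2s\right),
\qquad\sum_l\theta_l=0\,.\label{r4}
\end{align}

Following \cite{D}, we denote by $f$ the critical amplitude of the correlation
length which governs the exponential decay of $G$, namely $1/mM$. We denote by
$f^{2nd}$ the amplitude of the second moment correlation length, whose square is
$\int d^2x\,|x|^2G\big/4\int d^2x\,G$. Integrating over $x$ and over the rapidity
of the centre of mass gives
\EQ
\left(\frac{f^{2nd}}{f}\right)^2=m^2\,\frac{\sum_NJ_N^{(2)}}{\sum_NJ_N^{(1)}}\,,
\qquad
J_N^{(q)}=\int_0^\infty\prod_{l=1}^{N-1}\frac{d\theta_{l,l+1}}{2\pi}\,
\frac{\rho_N}{s^q}\,.
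\label{ratio}
\EN
For $\Sigma$ we have $J_1^{(q)}=1$. For $\sigma$ the lowest integrals are now
elementary\footnote{One uses $\int_{\bf R}dy\cosh ay/\cosh^2y=\pi a/\sin\frac{\pi a}2$,
and the fact that raising the power of $\cosh y$ from $2q$ to $2q+2$ multiplies
the integral by $(4q^2-a^2)/(2q(2q+1))$.},
\EQ
J_2^{(1)}=\frac{34}{81\sqrt3}+\frac1{12\pi}=0.268870\,,\qquad
J_2^{(2)}=\frac{13}{729\sqrt3}+\frac1{120\pi}=0.0129483\,.
\EN
These terms alone give the values $1$ and $0.439$ of \cite{D}.

The integrands of $J_3^{(q)}$ and $J_4^{(q)}$ are symmetric, decay exponentially,
vanish at coinciding rapidities, and are analytic for
$|{\rm Im}\,\theta_{ij}|<\pi$. The trapezoidal rule with unit step then amounts to
summing over positive integer values of the $\theta_{l,l+1}$, with an error
governed by the factor $e^{-2\pi^2}\approx3\times10^{-9}$. As a test, it gives
$1.68936$ for $2\pi J_2^{(1)}=1.689362\ldots$. The sums are short enough to be done
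by hand, treating the tails as geometric series. Table 1 lists those for
$\frac{16}{27}\rho_N/s$ at fixed $\theta_{23}$, so that they can be checked.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$\theta_{23}$&1&2&3&4&5&$\geq6$&Total\\ \hline
$\Sigma$, $N=3$&.01826&.02268&.01188&.00474&.00175&.00100&.06031\\
$\sigma$, $N=4$&.0575&.0742&.0405&.0166&.0062&.0036&.1987\\ \hline
\end{tabular}

\vspace{.2cm}
{\bf Table 1}
\end{center}

\noindent
The corresponding totals for $\frac{16}{27}\rho_N/s^2$ are $9.98\times10^{-4}$ and
$2.43\times10^{-4}$. Hence
\begin{align}
J_3^{(1)}&=2.578\times10^{-3}\,,&J_3^{(2)}&=4.27\times10^{-5}\,,\\
J_4^{(1)}&=1.352\times10^{-3}\,,&J_4^{(2)}&=1.65\times10^{-6}\,,
\end{align}
and (\ref{ratio}) yields
\begin{align}
f^{2nd}_\Sigma/f_\Sigma&\approx0.9987\,,\label{rapp1}\\
f^{2nd}_\sigma/f_\sigma&\approx0.4378\,.\label{rapp2}
\end{align}

The sign of the truncation error is known. The omitted states have
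$J_N^{(2)}/J_N^{(1)}\leq1/N^2$, which is at most $1/25$ for $\Sigma$ and $1/36$
for $\sigma$. The terms retained give the larger ratios $0.997$ and $0.048$. The
truncated expressions are therefore {\em upper bounds} on the exact ratios.

The size of the omitted terms, as well as the normalisation of (\ref{r4}), can be
tested at short distances, where the spectral series converges most slowly.
Lukyanov and Zamolodchikov conjectured the constant which multiplies the form
factors when $G(x)\to|x|^{-4/3}$ for $\sigma$. At our coupling their formula (3.1)
in \cite{LZ} amounts to multiplying all the $\rho_N^\sigma$ by $Z/2$,
with\footnote{In their notation ${\cal C}_1^2=8/9$ and ${\cal C}_2=4/3$. By
Malmst\'en's formula, the exponential in (3.1) equals
$\sqrt2\,\pi\,6^{-2/3}\,\Gamma^2(5/6)/\Gamma^2(2/3)$.}
$Z=6\pi^4(4M/3)^{4/3}/\Gamma^4(1/3)$. Since
$\rho_2^\sigma\sim e^{2|\theta_{12}|/3}$, the two-particle term of $|x|^{4/3}G(x)$
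tends to
\EQ
R=\frac{Z\,\Gamma^2(2/3)}{8\pi^2}\left(\frac2M\right)^{4/3}=0.97450
\EN
as $x\to0$. The four-particle term is dominated by the two regions in which one
rapidity is far from the other three. For $\theta_4\to-\infty$, equation
(\ref{r4}) becomes
$\frac{27}{16}\prod_{i<j\leq3}g(\theta_{ij})\sum_{l\leq3}e^{2\theta_{l4}/3}$.
Each region then contributes $R\zeta$, where
\EQ
\zeta=\frac{27}{16}\int_0^\infty\frac{d\theta_{12}\,d\theta_{23}}{(2\pi)^2}
\prod_{i<j\leq3}g(\theta_{ij})\,
\frac{\sum_{l\leq3}e^{2\theta_l/3}}{\big(\sum_{l\leq3}e^{\theta_l}\big)^{2/3}}
=0.01275
\EN
is evaluated by the same quadrature. The total is $R(1+2\zeta)=0.99935$, to be
compared with $1$. The new term thus reduces the missing weight from $2.55\%$ to
$0.065\%$. If the omitted contributions to (\ref{ratio}) are suppressed in the same
proportion, they lower (\ref{rapp1}) and (\ref{rapp2}) by about
$3\times10^{-5}$. This is an estimate and not a bound; it should be compared with
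the $1\%$ uncertainty quoted in \cite{D}. Any further order can be obtained by
inserting (\ref{fS}) and (\ref{fs}) into (\ref{ratio}). A comparison with lattice
data will have to take into account the slow drift of the effective coupling with
temperature \cite{CJS}, and the values (\ref{rapp1}) and (\ref{rapp2}) are the
limits to be reached as $T\to0$.

\end{document}
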